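\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}
\newcommand{\cF}{\mathcal F}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
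\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\0}{{\tt0}}
\newcommand{\1}{{\tt1}}

\begin{document}

\title[Classification of simple FS groups]{Classification and automorphisms of simple forest-skein groups with a vine relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the simple forest-skein groups given by two colours and one skein relation between a monochromatic tree and a vine of the other colour. Brothier and Seelig found two families of such groups, indexed by binary trees, and showed that the group determines the number of leaves of the tree. We prove that it determines the tree itself, in each of the types $F,T,V$. Outside the golden ratio case we also find all automorphisms: the simple groups of types $T$ and $V$ have cyclic or dihedral outer automorphism groups. Finally, we show that relations of this shape produce no further simple groups.
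\end{abstract}

\maketitle

\section*{Introduction}

Our goal is to decide when two members of an explicit class of infinite simple groups are isomorphic, and to describe the isomorphisms. The groups come from forest-skein theory, but nearly all of our arguments take place on the space of binary sequences.

\subsection*{Forest-skein groups}
Brothier's forest-skein (FS) groups are obtained by colouring the carets in the tree diagrams of Thompson's groups $F\subset T\subset V$ and imposing relations between coloured trees; \cite{B22}. Given a binary tree $x$ with $N+1\geqslant3$ leaves, we consider the FS category
$$\cF_x:=\FS\la a,b\mid x(a)=\rho_N(b)\ra.$$
Here $\rho_N$ is the right-vine with $N$ carets, and $x(a)$ is $x$ with all carets coloured by $a$. Its FS groups $L_x^F\subset L_x^T\subset L_x^V$ have a \emph{canonical action} on the Cantor space $\fC=\{\0,\1\}^\N$. Let $L^0_x\subset L_x^F$ be the subgroup acting trivially near both extremities of $\fC$. Writing $D$ for the derived subgroup, we put
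$$S_x^F:=D(L_x^0),\qquad S_x^T:=D(L_x^T),\qquad S_x^V:=D(L_x^V).$$
These groups are simple exactly when the canonical action is faithful; \cite{BS24}. The last two are of type ${\tt F}_\infty$. We call any $\Lambda$ with $S_x^X\subset\Lambda\subset L_x^X$ an \emph{intermediate group of type $X$ for $x$}.

Every non-trivial tree is uniquely of the form $\rho[t_0,\dots,t_{R-1}]$, by which we mean the vine $\rho_R$ with trees $t_0,\dots,t_{R-1}$ glued to its first $R$ leaves. Write $I$ for the trivial tree. We call $x$ \emph{standard} if
$$x=\rho[t]\quad\text{or}\quad x=\rho[t,I]\quad\text{for a non-trivial tree } t.$$
The FS groups of these two trees are denoted $G_t^X$ and $J_t^X$ in \cite{BS}, and their canonical actions are faithful. When $t$ is a caret, the $G_t^X$ are Cleary's golden ratio Thompson groups.

\subsection*{Reconstruction theorems and the isomorphism problem}
Brothier and Seelig proved that the theorems of McCleary and Rubin recover a faithful canonical action from the abstract group; \cite[Theo.~A]{BS}. Using abelianisations and germ groups they deduced that the simple group determines its type, its family, and the \emph{number of leaves} of $t$; \cite[Theo.~B]{BS}. The article \cite{BS25} studies the groups $J_t^X$ for one tree $t$ of each size. These invariants take the same value on all trees of a given size, and we know of no earlier result separating two such trees.

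To go further we determine the homeomorphism that Rubin's theorem provides. For Thompson's groups this was done by Brin, who showed that $\Out(T)$ has order two \cite{Brin96}, and by Bleak, Cameron, Maissel, Navas and Olukoya, who described $\Aut(V)$ by transducers and showed that $\Out(V)$ is infinite \cite{BCMNO}. The $n$-ary versions of $F$ and $T$ also have exotic automorphisms; \cite{BG98}. We will see that the second colour removes this flexibility, even in type $V$, where there is no order to preserve.

\subsection*{Classification}
Our first result is that the group remembers the whole skein relation.

\begin{mainthm}[complete classification;~section \ref{sec:proofs}]\label{main:A}
Let $x,x'$ be standard trees and $X,X'\in\{F,T,V\}$. If an intermediate group of type $X$ for $x$ is isomorphic to an intermediate group of type $X'$ for $x'$, then $X=X'$ and $x=x'$. In particular, for all non-trivial trees $t,s$ and all $X\in\{0,F,T,V\}$ we have
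$$D(G_t^X)\simeq D(G_s^X)\iff t=s\iff D(J_t^X)\simeq D(J_s^X).$$
\end{mainthm}

The third family $H_n^X$ of \cite[Theo.~B]{BS} is already classified there, and separated from the other two. Hence, \emph{all the simple groups listed in that theorem are pairwise non-isomorphic}. Among the $D(G_t^V)$ where $t$ has $N$ leaves, for instance, we get $\frac1N\binom{2N-2}{N-1}$ isomorphism classes where one was known.

\subsection*{Automorphisms}
Set $\widehat L_x^X:=L_x^X$ for $X=T,V$. Let $\widehat L_x^F$ be the group of increasing homeomorphisms of $\fC$ that agree with an element of $L_x^F$ near each point other than the extremities. When $x$ is a left-vine, reflecting diagrams and exchanging the colours gives an extra symmetry. It is implemented by a decreasing involution $\iota$ of $\fC$; see section \ref{sec:orbit}.

\begin{mainthm}[all isomorphisms;~section \ref{sec:proofs}]\label{main:B}
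Let $x$ be a standard tree with $N+1\geqslant4$ leaves and let $X\in\{F,T,V\}$. Then
$$\Aut(S_x^X)=\begin{cases}\widehat L_x^X\rtimes\la\iota\ra&\text{if $x$ is a left-vine,}\\ \widehat L_x^X&\text{otherwise,}\end{cases}$$
and every isomorphism between intermediate groups of type $X$ for $x$ is the conjugation by a unique element of this group. For $X=T,V$ we deduce the following.
\begin{enumerate}
\item If $x$ is not a left-vine, then $\Out(L_x^X)$ is trivial and $\Out(S_x^X)\simeq\Z/N\Z$.
\item If $x$ is a left-vine, then $\Out(L_x^X)\simeq\Z/2\Z$ and $\Out(S_x^X)$ is dihedral of order $2N$.
\end{enumerate}
\end{mainthm}

\subsection*{There are no other examples}
The canonical action of $\cF_x$ is described for every $x$ in \cite[Sec.~4.1]{BS}, but it was not known for which $x$ it is faithful.

\begin{mainthm}[faithfulness;~section \ref{sec:faithful}]\label{main:C}
Let $x$ be a tree with at least three leaves. The canonical action of $\cF_x$ is faithful if and only if $x$ is $\rho[t]$, $\rho[t,I]$ or $\rho[I,t]$ for a non-trivial tree $t$. The trees $\rho[t,I]$ and $\rho[I,t]$ give the same groups of homeomorphisms.
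\end{mainthm}

Theorems \ref{main:A} and \ref{main:C} thus classify all the simple groups among the $S_x^X$. We do not treat relations $x(a)=y(b)$ in which neither tree is a vine, nor do we classify the groups whose action is not faithful. Theorem \ref{main:B} leaves out exactly one standard tree, the one giving Cleary's groups.

\subsection*{Strategy}
Our groups act by prefix replacements except at finitely many \emph{singular points}, in the terminology of Belk, Hyde and Matucci; \cite{BHM,BS25}. As in \cite{Brin96}, we study a conjugating homeomorphism through the defects of the conjugates of the maps $z\mapsto\0z$ and $z\mapsto\1z$. We measure them by a \emph{depth}, which is a relative of the synchronising length of \cite{BCMNO}. The skein relation ties together two words $u\0,u\1$, and this forces each defect to produce a deeper one. The argument was suggested by the connectedness of Nekrashevych's limit spaces \cite{Nek05}, though we use nothing from that theory.

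\section{Preliminaries}

\subsection{Words and trees}
We order $\fC$ lexicographically. Its extremities are $o=\ov\0$ and $\omega=\ov\1$, where $\ov u=uuu\cdots$. A finite word $w$, of length $|w|$, also denotes the map $\fC\to\fC$, $z\mapsto wz$, whose image $w\fC$ is a \emph{cone}. Two cones are nested or disjoint. A \emph{prefix replacement} is a map $uz\mapsto vz$, and the orbits of prefix replacements are the \emph{tail classes}. We write $\Omega$ for the tail class of $\omega$.

Vertices of trees are identified with words. A finite set of words is the leaf set of a tree exactly when the corresponding cones partition $\fC$. Every non-trivial tree has two \emph{sibling leaves} $u\0,u\1$.

Fix $x=\rho[t_0,\dots,t_{R-1}]$ with $N+1\geqslant3$ leaves and put $t_{r+R}:=t_r$. List the words $\1^r\0\ell$, where $r\geqslant0$ and $\ell$ is a leaf of $t_r$, in increasing order as $w_1,w_2,\dots$. Their cones partition $\fC\setminus\{\omega\}$, and $w_{i+N}=\1^Rw_i$. Define continuous injections $A,B:\fC\to\fC$ by
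$$A(z)=\1z,\qquad B(w_iz)=w_{i+1}z,\qquad B(\omega)=\omega.$$
We have $A^R=B^N=:Z$. Objects attached to a second tree $x'$ will carry a prime.

\subsection{Forest-skein groups and their canonical action}
The morphisms of $\cF_x$ are the forests built from two carets $Y_a,Y_b$, modulo the skein relation. Allowing permutations of the leaves gives a category $\cF_x^V$. Inverting all its morphisms gives a groupoid $\Frac(\cF_x^V)$, whose isotropy group at the object $1$ is $L_x^V$. Cyclic and trivial permutations give $L_x^T$ and $L_x^F$.

By \cite[Sec.~4.1]{BS} the canonical action is as follows. The two edges of $Y_a$ act by the words $\0,\1$, and those of $Y_b$ act by $w_1,B$. A tree with a marked leaf acts by the composite of the maps along the path to that leaf. A fraction $t\circ\pi\circ s^{-1}$ acts on the image of the $i$th leaf of $s$ by the inverse of the map of that leaf, followed by the map of the $\pi(i)$th leaf of $t$. In particular, the $a$-coloured fractions form Thompson's groups with their usual action. As $D(F),T,V$ are perfect, they lie in $S_x^F,S_x^T,S_x^V$, respectively.

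We will use the following results from \cite{B22,BS24,BS}.

\begin{theorem}\label{theo:known}
Let $x=\rho[t_0,\dots,t_{R-1}]$ have $N+1\geqslant3$ leaves.
\begin{enumerate}
\item \cite[Theo.~1.8]{BS} The abelianisations of $L_x^T$ and $L_x^V$ are cyclic of order $N$, generated by the class of $Y_bY_a^{-1}$.
\item \cite[Theo.~1.6 and Sec.~4.2.1]{BS} The canonical action is faithful if and only if $S_x^V$ is simple. This holds when $x$ is standard.
\item \cite[Prop.~2.1 and 2.7]{BS} If the action is faithful, then $L_x^V$ contains every homeomorphism of $\fC$ that locally agrees with elements of $L_x^V$. Moreover, $L_x^F$ and $L_x^T$ are the subgroups preserving the order and the cyclic order.
\item \cite[Prop.~3.4]{BS} If the action is faithful, then the group $\Ga$ generated by the germs of $A$ and $B$ at $\omega$ has the presentation $\la A,B\mid A^R=B^N\ra$.
\end{enumerate}
\end{theorem}

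\subsection{Germs}
Let $\sO$ be the groupoid of germs of prefix replacements. Let $\sG=\sG_x$ be the groupoid generated by $\sO$ and the germ of $B$ at $\omega$. Since $Y_bY_a^{-1}$ has germ $BA^{-1}$ at $\omega$, this is the groupoid of germs of $L_x^V$. All its elements are germs of increasing maps. A map whose germs lie in $\sG$ is \emph{singular} at a point if its germ there is not in $\sO$.

\begin{lemma}\label{lem:germs}
\begin{enumerate}
\item The orbits of $\sG$ are the tail classes. A map with compact open domain whose germs lie in $\sG$ has finitely many singular points, all in $\Omega$.
\item Each germ of $\sG$ at $\omega$ is of the form $u\ga$, with $u$ a word and $\ga\in\Ga$. Hence, the isotropy group at $\omega$ is $\Ga$.
\item Let $p\notin\Omega$. The isotropy group at $p$ is trivial unless $p$ is eventually periodic. If $p=\ov u$, where $u$ is not a proper power, then it is infinite cyclic and generated by $u$.
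\end{enumerate}
\end{lemma}

\begin{proof}
The map $B$ preserves tails and is singular at most at $\omega$. Hence, each germ of $\sG$ has a representative that is singular at most at the base point, and only if this point is in $\Omega$. This gives (1) by compactness, and it reduces (3) to the same standard fact for $\sO$. For (2), observe that the set of germs $u\ga$ is stable under left composition with $\sO$ and with $\Ga$.
\end{proof}

A germ fixing $p$ is \emph{contracting} if it has a representative $g:U\to U$ for which the sets $g^n(U)$ form a basis of neighbourhoods of $p$. This notion is invariant under conjugation by homeomorphisms. The germs of $A,B,Z$ at $\omega$ and of $u$ at $\ov u$ are contracting, while their inverses are not.

\section{Conjugacies}

Throughout this section $x$ and $x'$ are standard trees. Thus, either $R=1$ and $\Ga=\la B\ra\simeq\Z$, or $R=2$, $N\geqslant3$ and $\Ga$ is non-abelian.

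\subsection{From isomorphisms to conjugacies}

\begin{definition}[conjugacy]
A \emph{conjugacy from $x$ to $x'$} is a homeomorphism $h:U\to U'$ between non-empty open subsets of $\fC$ that conjugates the germs of $\sG$ between points of $U$ onto the germs of $\sG'$ between points of $U'$. It is \emph{global} if $U=U'=\fC$. A homeomorphism $k$ between non-empty open subsets of $\fC$ is \emph{equivalent} to $h$ if each of its germs has the form $g'hg$ with $g\in\sG$ and $g'\in\sG'$.
\end{definition}

\begin{lemma}\label{lem:equivalent}
Let $h$ be a conjugacy from $x$ to $x'$. If $k$ is equivalent to $h$, then $k$ is a conjugacy and $h$ is equivalent to $k$. Moreover, $h$ is equivalent to a global conjugacy, and $N=N'$.
\end{lemma}

\begin{proof}
That $k$ is a conjugacy follows by composing germs. The germs of $h$ have the form $g'kg$ on some non-empty open set $W\subset U$. Any point of $U$ is sent into $W$ by some $\eta\in\sG$, and at this point $h=(h\eta^{-1}h^{-1})h\eta$. Hence, $h$ is equivalent to $k$.

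Take a cone $w\fC\subset U$. Its image under $h$ is a finite disjoint union of cones, so it is mapped homeomorphically onto $\fC$ by some $g'$ with germs in $\sO$. Then $g'hw$ is a global conjugacy. By theorem \ref{theo:known}(3) it conjugates $L_x^V$ onto $L_{x'}^V$, and theorem \ref{theo:known}(1) gives $N=N'$.
\end{proof}

Put $\fC^F:=\fC\setminus\{o,\omega\}$ and $\fC^T=\fC^V:=\fC$.

\begin{proposition}\label{prop:spatial}
Let $\Lambda,\Lambda'$ be intermediate groups of types $X,X'$ for $x,x'$, and let $\theta:\Lambda\to\Lambda'$ be an isomorphism. Then $X=X'$, and $\theta$ is the conjugation by a unique homeomorphism $h$ of $\fC$. It restricts to a conjugacy $\fC^X\to\fC^X$. If $X=F$ (resp.~$T$), then $h$ preserves or reverses the order (resp.~the cyclic order).
\end{proposition}

\begin{proof}
Binary expansion gives a faithful action of $\Lambda$ on $\fR^X$, where $\fR^F=(0,1)$, $\fR^T=\R/\Z$ and $\fR^V=\fC$. It is locally dense, because $\Lambda$ contains $D(F)$, $T$ or $V$. Rubin's theorem says that an isomorphism between groups acting faithfully and locally densely, on locally compact Hausdorff spaces without isolated points, is induced by a unique homeomorphism; \cite[Cor.~3.5]{Rubin89}. As in \cite[Theo.~A]{BS}, we obtain $\phi:\fR^X\to\fR^{X'}$ inducing $\theta$, and so $X=X'$.

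If $X=V$, take $h=\phi$. Otherwise, the germ group of $\Lambda$ contains $\Z^2$ at a dyadic point, and it is cyclic at other points by lemma \ref{lem:germs}. Hence, $\phi$ preserves the set of dyadic points and lifts to a homeomorphism $h$ of $\fC$. This lift induces $\theta$ and respects the (cyclic) order up to reversal. It is unique, since only the identity of $\fC$ commutes with $D(F)$.

It remains to check that every germ of $\sG$ between points of $\fC^X$ is a germ of $\Lambda$, and likewise for $\Lambda'$. For germs in $\sO$ this is realised by $D(F)$, $T$ or $V$. Let $g\in L_x^0$ act as $(\0\1)Y_bY_a^{-1}(\0\1)^{-1}$ on the cone $\0\1\fC$ and trivially elsewhere. Choose $f\in D(F)$ moving this cone off itself. Then $gfg^{-1}f^{-1}\in\Lambda$ has germ $(\0\1)BA^{-1}(\0\1)^{-1}$ at $\0\1\omega$. By lemma \ref{lem:germs}, this germ and those of $\sO$ generate all the required germs.
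\end{proof}

\subsection{The singular orbit}\label{sec:orbit}
Suppose first that $x$ is the left-vine, with leaves $e_1<\dots<e_{N+1}$. Each point of $\fC$ is uniquely a product of leaves, and we set
$$\iota(e_{i_1}e_{i_2}\cdots):=e_{N+2-i_1}e_{N+2-i_2}\cdots.$$
This is a decreasing involution. The maps $\0$ and $B$ are determined by
\begin{align*}
\0e_i&=e_{i-1}\quad(3\leqslant i\leqslant N+1),&\0e_2&=e_1e_{N+1},&\0e_1&=e_1\0,\\
Be_i&=e_{i+1}\quad(1\leqslant i\leqslant N-1),&Be_N&=e_{N+1}e_1,&Be_{N+1}&=e_{N+1}B.
\end{align*}
Hence, $\iota\0\iota=B$. Since $\1=B^N$, the germs of $\0$ and $B$ generate $\sG$. So $\iota$ is a conjugacy from $x$ to itself, and it exchanges $o$ and $\omega$. We now show that there is no other way to move $\Omega$.

\begin{proposition}\label{prop:orbit}
Let $h$ be a global conjugacy from $x$ to $x'$, where $N\geqslant3$. If $h(\Omega)\neq\Omega$, then $x=x'$ is the left-vine and $h^{-1}(\Omega)$ is the tail class of $o$.
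\end{proposition}

\begin{proof}
The map $h$ permutes the tail classes and preserves isotropy groups. By lemma \ref{lem:germs} both $\Ga$ and $\Ga'$ are cyclic, so $R=R'=1$. Moreover, $h^{-1}(\Omega)$ is the tail class of a point $p=\ov u$, where $u$ contains a $\0$ and is not a proper power. We are free to replace $u$ by any of its cyclic shifts. After composing $h$ with an element of $V$ we have $h(p)=\omega$. Comparing contracting generators gives $huh^{-1}=B'$ at $\omega$.

For a word $w$, write the germ of $hwh^{-1}$ at $\omega$ as $\eta (B')^j$ with $\eta\in\sO$. The class $f_0(w)\in\Z/N\Z$ of $j$ is well defined, because $(B')^j\in\sO$ exactly when $N$ divides $j$. We have $f_0(wu)=f_0(w)+1$.

Let $E$ be a finite subset of the tail class of $p$ such that $hgh^{-1}$ is non-singular outside $h(E)$ for $g=\0,\1,B$. Its points are eventually periodic, so we may assume that $E$ is closed under deleting the first letter. Then
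\begin{itemize}
\item if $wp\notin E$, we have $f_0(vw)=f_0(w)$ for all words $v$;
\item if $w_ivp\notin E$, we have $f_0(w_{i+1}v)=f_0(w_iv)$.
\end{itemize}
The points $\1^jwp$ are pairwise distinct, so $f_0(\1^jw)$ takes a constant value $f(w)$ for large $j$. As $\1^jw_i=w_{i+jN}$, we obtain
\begin{equation}\label{eq:f}
f(\1w)=f(w),\qquad f(w_iv)=f(w_1v),\qquad f(wu)=f(w)+1
\end{equation}
for all $v,w,i$. In particular, $f$ maps onto $\Z/N\Z$.

\vspace{2mm}
{\it Claim 1: If $w$ is not a suffix of a power of $u$, then $f(vw)=f(w)$ for all $v$.}
\vspace{2mm}

Call $w$ a \emph{break} if $f(\0w)\neq f(w)$. This forces $wp\in E$. Two of the $w_i$ are siblings $s\0,s\1$. For a break $w$, we get from \eqref{eq:f} that $f(\0w)\neq f(\1w)$ while $f(s\0w)=f(s\1w)$. Hence, $vw$ is a break for some non-empty $v$. Iterating, and using that $E$ is finite, we find $v$ such that $vwp$ is a periodic sequence. Then $vw$, and hence $w$, is a suffix of a power of $u$. So if $w$ is not such a suffix, no word $vw$ is a break, and the claim follows.

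\vspace{2mm}
{\it Claim 2: The function $f$ is injective on the interior vertices of $x$.}
\vspace{2mm}

Let $w$ be a shortest word on which $f$ takes a given value. It does not start with $\1$. If it is not an interior vertex of $x$, then $w=w_iv$ for some $i\leqslant N$ and some word $v$. Choose a letter $\ep$ such that $\ep v$ is not a suffix of a power of $u$, and choose $w_j$ ending in $\ep$. By \eqref{eq:f} and Claim 1 we have $f(w)=f(w_jv)=f(\ep v)$. This is absurd, since $|w_i|\geqslant2$. Thus $f$ takes all its $N$ values on the $N$ interior vertices of $x$, which proves the claim.

\vspace{2mm}
Choose $u$ ending in $\0$. By Claim 1 we have $f(v\1)=f(\1)=f(\varnothing)$ for all $v$. By Claim 2 no interior vertex of $x$ ends in $\1$, so $x$ is the left-vine. If $u$ contained a $\1$, we could choose it to end in $\1$, and would get $f(\0\0)=f(\0)$. This contradicts Claim 2, because $N\geqslant3$. Hence, $u=\0$. The same argument applied to $h^{-1}$ shows that $x'$ is the left-vine.
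\end{proof}

\subsection{Normal form at $\omega$}

\begin{lemma}\label{lem:normal}
Suppose there is a global conjugacy from $x$ to $x'$ preserving $\Omega$. Then $R=R'$, and it is equivalent to conjugacies $h$ and $k$ with the following properties.
\begin{enumerate}
\item The map $h$ fixes $\omega$, and $hAh^{-1}=A'$, $hBh^{-1}=B'$ near $\omega$.
\item The map $k$ is global, and there is a locally constant $\nu:\fC\to\Z$ such that for all large $i$ and all $z\in\fC$ we have
\begin{equation}\label{eq:normal}
h(w_iz)=w'_{i+\nu(z)}k(z).
\end{equation}
\item The germ of $k$ at $\omega$ is $u\ga h$ for a word $u$ and some $\ga\in\Ga'$. In particular, $k(\Omega)=\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing with a prefix replacement, we get a conjugacy $h$ fixing $\omega$. It induces an isomorphism $\theta:\Ga\to\Ga'$, so $R=R'$. If $R=1$, then $\theta$ matches the contracting generators $B$ and $B'$, and hence their $N$th powers $A$ and $A'$.

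For $R=2$ we recall a classical argument; compare \cite{Schreier24}. The centres are generated by $Z$ and $Z'$, which are contracting, so $\theta(Z)=Z'$. Consider the Bass--Serre tree of $\Ga'/\la Z'\ra\simeq\Z/2\Z*\Z/N\Z$. The images of $\la\theta(A)\ra$ and $\la\theta(B)\ra$ are maximal finite subgroups of orders $2$ and $N$, so they are the stabilisers of two distinct vertices. Edge stabilisers are trivial. Hence, by ping-pong, a non-trivial element of the group that these two subgroups generate moves the segment between the two vertices to a segment sharing no edge with it. This group is the whole free product, which is transitive on edges, so the segment is a single edge. After composing $h$ with an element of $\Ga'$ we thus have $\theta(A)\in\la A'\ra$ and $\theta(B)\in\la B'\ra$. Taking roots of $\theta(Z)=Z'$ gives (1).

Define $\nu$ and $k$ by \eqref{eq:normal} for one large $i$. They are continuous, and the formula holds for all larger $i$ since $hB=B'h$ near $\omega$. The same construction for $h^{-1}$ gives an inverse of $k$. Locally we have $k=(w'_j)^{-1}hw_i$ for some $j$, so $k$ is equivalent to $h$. At $\omega$ we get $k=((w'_j)^{-1}hw_ih^{-1})h$, and (3) follows from lemma \ref{lem:germs}(2).
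\end{proof}

\subsection{Depth}\label{sec:depth}
Fix a global conjugacy $k$ from $x$ to $x'$ with $k(\Omega)=\Omega$. For a word $w$ put $k_w:=kwk^{-1}$, a map $\fC\to\fC$ whose germs lie in $\sG'$. Let $\Sing(w)$ be the set of $z$ such that $k_w$ is singular at $k(z)$. This is a finite subset of $\Omega$, and we call $w$ \emph{regular} if it is empty.

Let $\mathbf F$ be the free group on $\0,\1$. Sending the germs of $uz\mapsto vz$ to $vu^{-1}$ defines a morphism $\sO\to\mathbf F$. For $z\notin\Sing(w)$, let $c(w,z)\in\mathbf F$ be the image of the germ of $k_w$ at $k(z)$. Since $k_{vw}=k_vk_w$, we have
\begin{equation}\label{eq:cocycle}
c(vw,z)=c(v,wz)\,c(w,z),
\end{equation}
where each of the three terms is defined as soon as the other two are. If $w$ is regular, then $c(w,\cdot)$ is locally constant on $\fC$. The \emph{depth} $d(w)\geqslant0$ is the least $d$ such that $c(w,z)$ depends only on the first $d$ letters of $z$.

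\begin{lemma}\label{lem:depth}
\begin{enumerate}
\item Let $v$ be regular. Then $w$ is regular if and only if $vw$ is, and in that case
$$d(vw)\leqslant\max(d(v)-|w|,d(w)),\qquad d(w)\leqslant\max(d(v)-|w|,d(vw)).$$
\item A word $w$ is regular of depth $0$ if and only if the map $k_w$ is a word.
\item If $s\0$ and $s\1$ are regular for some word $s$, then $\Sing(\0)=\varnothing$ and $\Sing(\1)\subset\{\omega\}$. Consequently, every word ending in $\0$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from \eqref{eq:cocycle}. For (2), suppose that $c(w,\cdot)$ is constant with reduced form $vu^{-1}$. Then each germ of $k_w$ is a germ of $uz\mapsto vz$. As $k_w$ is defined everywhere, $u$ is empty and $k_w=v$. The converse is clear.

For (3), put $E=\Sing(\0)\cup\Sing(\1)$ and take $z\in\Sing(\ep)$ for a letter $\ep$. Since $s\ep$ is regular, we have $\ep z\in\Sing(s)$. Splitting $s$ into letters, we find a word $v$ with $v\ep z\in E$. So each point of $E$ can be prefixed by a non-empty word while staying in $E$. Iterating inside the finite set $E$, we reach a periodic sequence having $z$ as a suffix. The only periodic sequence in $\Omega$ is $\omega$, so $z=\omega$. Thus $E\subset\{\omega\}$, and $v\ep z\in E$ forces $\ep=\1$. The last assertion follows by splitting a word into letters.
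\end{proof}

\section{Rigidity and classification}

Theorems \ref{main:A} and \ref{main:B} will follow from one local statement.

\begin{theorem}[rigidity of conjugacies]\label{theo:rigid}
Let $x,x'$ be standard trees and let $h$ be a conjugacy from $x$ to $x'$. Then $x=x'$. If moreover $N\geqslant3$, then either all germs of $h$ lie in $\sG$, or $x$ is the left-vine and all germs of $h\iota$ lie in $\sG$.
\end{theorem}

By lemma \ref{lem:equivalent} we have $N=N'$ and may assume that $h$ is global. The only standard tree with $N=2$ is the left-vine, so we assume $N\geqslant3$. By proposition \ref{prop:orbit}, up to replacing $h$ by $h\iota$ we may assume that $h(\Omega)=\Omega$. We now take $h,k,\nu,u,\ga$ as in lemma \ref{lem:normal} and use the notations of section \ref{sec:depth} for this $k$. \emph{It suffices to prove that $x=x'$ and $k=\id$}, since $h$ is equivalent to $k$. We treat the two families in turn.

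\subsection{The family $G_t$}
We need a combinatorial lemma. It fails for the golden ratio tree.

\begin{lemma}\label{lem:three}
Let $x=\rho[t]$, where $t$ has $N\geqslant3$ leaves, and let $m\neq0$. The $N$-periodic function $i\mapsto w_i^{-1}w_{i+m}\in\mathbf F$ takes at least three values.
\end{lemma}

\begin{proof}
Periodicity comes from $w_{i+N}=\1w_i$. Taking inverses, we may assume $m>0$. Write $w_i=s\0\alpha$ and $w_{i+m}=s\1\beta$. The reduced form of $w_i^{-1}w_{i+m}$ is $\alpha^{-1}\0^{-1}\1\beta$, so it is enough to find three different pairs $(\alpha,\beta)$. Let $\ell_1<\dots<\ell_N$ be the leaves of $t$. For $i\leqslant N<i+m$ we have $s=\varnothing$ and $\alpha=\ell_i$. This settles the case $m\geqslant3$.

If $m=2$, then $i=N-1,N$ give two different words $\alpha$, both containing a $\1$. For $i=1$ the word $\alpha$ contains no $\1$.

If $m=1$, then $i=N$ gives $\beta=\0\ell_1$, which has length at least $2$. As $i$ runs from $1$ to $N-1$, the word $s$ runs over the $\0s_0$, where $s_0$ is an interior vertex of $t$. If the subtree at $s_0$ has height one, then $\alpha=\beta=\varnothing$. If it has height two, then $\alpha,\beta$ have length at most $1$ and are not both empty. Both cases occur because $N\geqslant3$.
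\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rigid} when $R=1$]
Write $x=\rho[t]$, $x'=\rho[t']$ and $\ga=(B')^m$. By lemma \ref{lem:normal}, for all large $i$ we have
\begin{equation}\label{eq:k}
k(w_iz)=u\,w'_{i+m+\nu(z)}k(z)\quad\text{for all } z\in\fC.
\end{equation}
Hence, $w_i$ is regular and $c(w_i,z)=u\,w'_{i+m+\nu(z)}$. There are siblings among these $w_i$, so lemma \ref{lem:depth}(3) applies. Moreover, the germ of $k_\1$ at $k(\omega)$ is $u\ga A'\ga^{-1}u^{-1}=uA'u^{-1}$, which is in $\sO$. Thus $\0$ and $\1$ are regular. By lemma \ref{lem:depth}(1), every word is regular with depth at most $\delta:=\max(d(\0),d(\1))$.

Suppose $\delta\geqslant1$. Choose $y_1,y_2\in\fC$ having the same first $\delta-1$ letters and such that $c(\ep,y_1)\neq c(\ep,y_2)$ for at least one letter $\ep$. Write $w_i=v_i\ep_i$, where $\ep_i$ is a letter. As $\ep_iy_1$ and $\ep_iy_2$ have the same first $\delta$ letters, we have $c(v_i,\ep_iy_1)=c(v_i,\ep_iy_2)$. Now \eqref{eq:cocycle} gives
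$$(w'_{i+m+\nu(y_1)})^{-1}\,w'_{i+m+\nu(y_2)}=c(\ep_i,y_1)^{-1}c(\ep_i,y_2)\quad\text{for all large } i.$$
Both letters occur as $\ep_i$ infinitely often. So the right side is not always trivial, and $\nu(y_1)\neq\nu(y_2)$. But the right side takes at most two values, which contradicts lemma \ref{lem:three} for $x'$.

Hence, $\delta=0$, and $k_\0,k_\1$ are words whose cones partition $\fC$. They are $\0,\1$ in some order, so $k$ is either the identity or the exchange of the two letters. The latter is excluded by $k(\Omega)=\Omega$. Now \eqref{eq:k} reads $w_i=u\,w'_{i+m+\nu(z)}$ for large $i$. Thus $u$ is a power of $\1$, and each leaf of $t$ is a leaf of $t'$. We conclude that $t=t'$.
\end{proof}

\subsection{The family $J_t$}

\begin{proof}[Proof of Theorem \ref{theo:rigid} when $R=2$]
Write $x=\rho[t,I]$ and $x'=\rho[t',I]$. Let $\ell_1<\dots<\ell_{N-1}$ and $\ell'_1<\dots<\ell'_{N-1}$ be the leaves of $t$ and $t'$. For $1\leqslant i<N$ we have
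$$w_{jN+i}=\1^{2j}\0\ell_i,\qquad w_{(j+1)N}=\1^{2j+1}\0,\qquad \1w_{jN+i}=w_{(j+1)N}\ell_i.$$
The same formulas hold for $x'$, and they show that
\begin{equation}\label{eq:prefix}
w'_m\text{ is a proper prefix of }\1w'_n\iff N\nmid n\text{ and }m=N\lceil n/N\rceil.
\end{equation}
Evaluating $A'h=hA$ at $w_{jN+i}z$ gives, for large $j$, for $1\leqslant i<N$ and for all $z$,
\begin{equation}\label{eq:J}
\1w'_{jN+i+\nu(z)}k(z)=w'_{(j+1)N+\nu(\ell_iz)}k(\ell_iz).
\end{equation}

\vspace{2mm}
{\it Claim 1: The function $\nu$ is constant.}
\vspace{2mm}

Otherwise, among the pairs with $\nu(y_1)\neq\nu(y_2)$ choose one whose common prefix is longest. This is possible because $\nu$ is locally constant on a compact space. Then $\nu(\ell_iy_1)=\nu(\ell_iy_2)$ for all $i$. By \eqref{eq:J}, a single cone $w'_m\fC$ meets the two disjoint cones $\1w'_{jN+i+\nu(y_1)}\fC$ and $\1w'_{jN+i+\nu(y_2)}\fC$. So it strictly contains both. By \eqref{eq:prefix}, the integers $i+\nu(y_1)$ and $i+\nu(y_2)$ lie strictly between the same two consecutive multiples of $N$. This holds for $i=1,\dots,N-1$. Hence, $\nu(y_1)$ and $\nu(y_2)$ are the same multiple of $N$, a contradiction.

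\vspace{2mm}
{\it Claim 2: We have $k_{\ell_i}=\ell'_i$ for all $i$.}
\vspace{2mm}

Let $z$ vary in \eqref{eq:J}. Since $k(\fC)=\fC$ and $k(\ell_i\fC)\neq\fC$, the word $w'_{(j+1)N+\nu}$ is a proper prefix of $\1w'_{jN+i+\nu}$. By \eqref{eq:prefix}, $N$ divides $\nu$. Then $\1w'_{jN+i+\nu}=w'_{(j+1)N+\nu}\ell'_i$, and \eqref{eq:J} becomes $\ell'_ik(z)=k(\ell_iz)$. This proves the claim.

It follows that $k(\ell_{i_1}\ell_{i_2}\cdots)=\ell'_{i_1}\ell'_{i_2}\cdots$. In particular, $k$ is increasing and fixes $\omega$. So $u$ is a power of $\1$, and after absorbing it into $\ga$ we have $k=\ga h$ at $\omega$.

\vspace{2mm}
{\it Claim 3: The map $k$ is the identity.}
\vspace{2mm}

The leaves of $t$ are regular of depth $0$. By lemma \ref{lem:depth}(3), all words ending in $\0$ are regular. The last leaf of $t$ is $\1^e$ for some $e\geqslant1$, so $d(\1^{j+e}\0)\leqslant d(\1^j\0)$ by lemma \ref{lem:depth}(1). Hence, $\delta:=\sup_jd(\1^j\0)$ is finite. A word that is empty or ends in $\0$ is a product of words $\1^j\0$, so it has depth at most $\delta$.

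Among the interior vertices of $t$ that are empty or end in $\0$, let $s$ be a longest one. The subtree at $s$ is a right-vine $\rho_m$ with $m\geqslant1$. That is, $sv$ is a leaf of $t$ for every $v$ in
$$P:=\{\0,\1\0,\dots,\1^{m-1}\0,\1^m\}.$$
By lemma \ref{lem:depth}(1), each $v\in P$ is regular with $d(v)\leqslant\max(\delta-1,0)$. Each word $\1^j\0$ is a product of elements of $P$. Therefore $\delta\leqslant\max(\delta-1,0)$, and so $\delta=0$.

Thus the $k_v$ with $v\in P$ are words. As $k$ is increasing, they are the leaves, in the same order, of a tree with $m$ carets. Its last leaf is $k_{\1^m}=\1^{m'}$ for some $m'$. Taking germs at $\omega$ gives $\ga(A')^m\ga^{-1}=(A')^{m'}$. The morphism $\Ga'\to\Z$ with $A'\mapsto N$ and $B'\mapsto2$ shows that $m=m'$. The only tree with $m$ carets having $\1^m$ as a leaf is $\rho_m$. Hence, $k(vz)=vk(z)$ for all $v\in P$, and $k=\id$.

\vspace{2mm}
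Claims 2 and 3 give $t=t'$, which completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{main:A} and \ref{main:B}}\label{sec:proofs}
Theorem \ref{main:A} follows at once from proposition \ref{prop:spatial} and theorem \ref{theo:rigid}. For its last sentence, note that $D(L_x^0)$ and $D(L_x^F)$ are both intermediate groups of type $F$.

We turn to Theorem \ref{main:B}. By the same two results, an isomorphism between intermediate groups of type $X$ is the conjugation by a unique homeomorphism $h$. After replacing $h$ by $h\iota$ if necessary, which happens only for the left-vine, its germs at all points of $\fC^X$ lie in $\sG$. In particular, it is locally increasing there. So it preserves the order if $X=F$, and the cyclic order if $X=T$. For $X=T,V$, theorem \ref{theo:known}(3) gives $h\in L_x^X$. For $X=F$, the germs of $\sG$ between points of $\fC^F$ are germs of $L_x^F$ by the proof of proposition \ref{prop:spatial}, so $h\in\widehat L_x^F$.

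Conversely, theorem \ref{theo:known}(3) shows that $\widehat L_x^F$ normalises $L_x^0$. It also shows that $\iota$, when it is defined, normalises $L_x^0$ and each $\widehat L_x^X$. This gives the formula for $\Aut(S_x^X)$, and the same formula for $\Aut(L_x^X)$ when $X=T,V$.

In these two types $L_x^X/S_x^X\simeq\Z/N\Z$, which proves (1). For the left-vine, $\iota$ exchanges $\0$ with $B$, and $\1=B^N$ with $\0^N=w_1$. So it conjugates $Y_bY_a^{-1}$ to its inverse. It therefore acts on $\Z/N\Z$ by inversion, which proves (2). \qed

\section{Faithfulness}\label{sec:faithful}

We now prove Theorem \ref{main:C}. The tree $x=\rho[t_0,\dots,t_{R-1}]$ is again arbitrary, with at least three leaves.

\subsection{The condition is necessary}
Assume that the action is faithful and that $R\geqslant2$. We must show that $R=2$ and that exactly one of $t_0,t_1$ is trivial.

By theorem \ref{theo:known}(4) we have $\Pi:=\Ga/\la Z\ra\simeq\Z/R\Z*\Z/N\Z$. If all the $t_r$ were equal, then $A$ would be a power of $B$ and $\Pi$ would be abelian. Hence, some leaf $\ell$ of a tree $t_s$ is an interior vertex of another tree $t_r$.

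Let $Q$ be the quotient of $\fC\setminus\{\omega\}$ by $z\sim Zz$, which we identify with $w_1\fC\cup\dots\cup w_N\fC$. The group $\Pi$ acts on $Q$. The generator $A$ cyclically permutes the cones $\1^j\0\fC$ with $0\leqslant j<R$, and $B$ cyclically permutes the cones $w_i\fC$, both by prefix replacements. This action is faithful. Indeed, if $\ga\in\Ga$ acts trivially on $Q$, then $\ga(z)=Z^{m(z)}z$ near $\omega$, and $m$ is constant because $\ga$ is increasing and commutes with $Z$. Through binary expansion, $\Pi$ thus embeds in the group of orientation-preserving piecewise linear homeomorphisms of a circle.

\vspace{2mm}
{\it Claim: The group $\Pi$ acts freely on the set $Q_0\subset Q$ of sequences that are not eventually periodic.}
\vspace{2mm}

The stabiliser of a point of $Q$ embeds in the group of increasing piecewise linear homeomorphisms of a compact interval, with finitely many pieces. That group is torsion-free, and it has no non-abelian free subgroup by a theorem of Brin and Squier; \cite{BSq85}. Torsion-free subgroups of $\Pi$ are free. Hence, all stabilisers are trivial or infinite cyclic.

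Put $w:=\1^s\0\ell$, which is one of the $w_i$. If $v$ is a leaf of the subtree of $t_r$ at $\ell$, then $\1^r\0\ell v$ is also one of the $w_i$. So an element $A^{s-r}B^m$ acts on $w\fC$ by $wz\mapsto wvz$. The products of these elements have attracting fixed points that are dense in $w\fC$. Conjugating by powers of $B$, we see that attracting fixed points of elements of $\Pi$ are dense in $Q$.

Now suppose that $g\neq1$ fixes a point of $Q_0$. Being locally a prefix replacement, $g$ is the identity on an open set. This set contains an attracting fixed point $p$ of some $f\in\Pi$. The stabiliser of $p$ is cyclic, so a non-zero power of $f$ is a power of $g$. This is impossible, as the germ of $f$ at $p$ has infinite order. The claim is proved.

\vspace{2mm}
Form the graph whose edges are the points of $Q_0$ and whose vertices are the $\la A\ra$-orbits and the $\la B\ra$-orbits in $Q_0$, each edge joining the two orbits that contain it. By the claim, its components are copies of the Bass--Serre tree of $\Pi$. So \emph{any non-empty finite subgraph has fewer edges than vertices}. The vertices are
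$$\mathsf a(y)=\{\1^j\0y:0\leqslant j<R\}\quad\text{and}\quad\mathsf b(y)=\{w_iy:1\leqslant i\leqslant N\},$$
for $y\in\fC$ not eventually periodic. Let $\sigma$ be the shift. The edge $\1^j\0y$ joins $\mathsf a(y)$ to $\mathsf b(\sigma^my)$, where $m$ is the length of the leaf of $t_j$ that is a prefix of $y$. Let $m_0$ be a bound on these lengths. Fix a sequence $z$ that is not eventually periodic, and an integer $M>m_0$.

The $M$ vertices $\mathsf a(\sigma^nz)$ with $0\leqslant n<M$ carry $RM$ edges. Their other ends are among the $\mathsf b(\sigma^nz)$ with $0\leqslant n<M+m_0$. Hence, $RM<2M+m_0$, and so $R=2$.

Suppose that $t_0$ and $t_1$ are both non-trivial, so that we always have $m\geqslant1$. The $2M$ vertices $\mathsf a(\0\sigma^nz),\mathsf a(\1\sigma^nz)$ with $0\leqslant n<M$ carry $4M$ edges. Their other ends are among the same $M+m_0$ vertices as before. This gives $4M<3M+m_0$, which is false. So one of $t_0,t_1$ is trivial, and only one because they are different.

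\subsection{The condition is sufficient}
Standard trees have faithful action by theorem \ref{theo:known}(2), so only $\rho[I,t]$ remains. Write $p*q$ for the tree obtained by gluing $q$ to the last leaf of $p$. We have $\rho[t,I]=\rho[t]*\rho_1$ and $\rho[I,t]=\rho_1*\rho[t]$.

\begin{lemma}\label{lem:rotation}
If $x=p*q$ and $x'=q*p$ for non-trivial trees $p,q$, then $L_x^V\simeq L_{x'}^V$.
\end{lemma}

\begin{proof}
The groupoid $\Frac(\cF_x^V)$ is the symmetric strict monoidal groupoid presented by $Y_a,Y_b$ and the skein relation. For morphisms $f,g$ with one root, put $f*g:=f\circ(I\otimes\dots\otimes I\otimes g)$. This product is associative. Regarding uncoloured trees as $a$-trees, the skein relation says that $x$ is the $N$th $*$-power of $Y_b$.

Since $q$ is invertible, there is a unique $f^q$ with $f^q*q=q*f$, and it has as many leaves as $f$. Uniqueness gives $(f*g)^q=f^q*g^q$ and $(f^q)^p=f^{p*q}$. So the $N$th $*$-power of $Y_b^q$ is $x^q=x'$. Hence, $Y_a\mapsto Y_a$, $Y_b\mapsto Y_b^q$ defines a symmetric monoidal functor $\Frac(\cF_{x'}^V)\to\Frac(\cF_x^V)$. Using $p$ in place of $q$ we get a functor in the opposite direction. One composite sends $Y_b$ to $(Y_b^q)^p=Y_b^x$, which equals $Y_b$ because $x$ is a $*$-power of $Y_b$. The other composite is the identity for the same reason.
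\end{proof}

By lemma \ref{lem:rotation} and theorem \ref{theo:known}(2), the action is faithful for $\rho[I,t]$. Finally, take $x=\rho[t,I]$ and $x'=\rho[I,t]$. We have $\1w'_i=w_{i+N-1}$, so $B'=A^{-1}BA$ and $\sG_x=\sG_{x'}$. By theorem \ref{theo:known}(3) the two trees give the same groups of homeomorphisms. This completes the proof of Theorem \ref{main:C}. \qed

\section*{Index of notations}
\begin{itemize}
\item $x=\rho[t_0,\dots,t_{R-1}]$ is a tree with $N+1$ leaves and right side of length $R$;
\item $L_x^X$ are the FS groups of $\cF_x$, and $S_x^X$ is $D(L_x^0)$, $D(L_x^T)$ or $D(L_x^V)$;
\item $o,\omega$ are the extremities of $\fC$, and $\Omega$ is the tail class of $\omega$;
\item $A$ adds the prefix $\1$, $B$ replaces the prefix $w_i$ by $w_{i+1}$, and $Z=A^R=B^N$;
\item $\sO\subset\sG$ are the groupoids of germs of $V$ and of $L_x^V$;
\item $\Ga$ is the isotropy group of $\sG$ at $\omega$;
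\item $\iota$ is the decreasing involution attached to a left-vine;
\item $k_w=kwk^{-1}$, with cocycle $c(w,\cdot)$ and depth $d(w)$.
\end{itemize}

\end{document}
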